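\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sech}{\operatorname{sech}}

\title{\vspace{-1.5cm}\textbf{Nonlinear Equilibria with Competing Insiders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Inside information is often held by more than one trader. With a single insider, the one-period Gaussian market of Kyle (1985) has exactly one equilibrium, and it is linear. Whether uniqueness extends to several insiders has been an open question. I show that it does not, once insiders may randomize. For every number $N\ge2$ of identically informed insiders, (i) there is a continuum of symmetric equilibria in which the price is not a monotone function of order flow, and (ii) these equilibria accumulate at the linear one. The market therefore has a unique equilibrium if and only if $N=1$. The same equilibria are in pure strategies in the Gaussian market where each insider also observes an independent private signal. Uniqueness among deterministic functions of the value alone is not decided here.
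\end{abstract}

\noindent \textbf{Keywords:} Kyle model, insider trading, imperfect competition, equilibrium uniqueness, mixed strategies.

\noindent \textbf{JEL Codes:} G14, D82, C72.

\newpage

\section{Introduction}

Two funds may buy the same data set. Several directors may hear the same earnings number before its release. In each case, a few traders know what an asset is worth, know that the others know, and submit orders to a market that observes only total order flow. The standard model of this situation is the auction of \citet{Kyle1985} with several insiders, as in \citet{AdmatiPfleiderer1988} and \citet{HoldenSubrahmanyam1992}. Its predictions are read from an equilibrium in which orders are linear in the value and the price is linear in the flow.

Is that the only equilibrium? With one insider the answer is yes, by a recent theorem of \citet{MonteiroTourky2026}. With several insiders the question has remained open. There is good reason to expect the same answer. Against an increasing linear price, the insiders play a Cournot game with linear demand. That game has a single equilibrium, and strict concavity leaves no room for randomization.

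I show that the answer is nevertheless no, already with two insiders. The value and the noise are Gaussian, all traders are risk neutral, and orders are unrestricted. Every order flow is on the equilibrium path, so the result does not rest on a choice of beliefs. The construction has three parts.

First, rare values can control the price of rare order flows. Suppose that insiders trade very aggressively when the value lies in a few short intervals far in the tail. Those values then become the most likely explanation of any flow above some threshold, and the price jumps at the threshold to about the true value. The insiders no longer face linear demand. Above the threshold their margin is close to zero, however much they overtrade.

Second, such a price can make the aggressive trading optimal. Each insider usually submits a large order and occasionally a small one, and profits arise mostly when someone holds back. Four intervals of values are arranged so that the price each one creates supports the behavior of the others. In particular, the price falls with the flow over a short range, because a lower value trades slightly more than a higher one.

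Third, all other values must be given exact best replies. With Gaussian noise, a change in behavior anywhere moves the price everywhere. For moderate values I show that the disturbance stays small. For extreme values I allow it to be large and select orders by maximizing a potential. One fixed-point argument joins the three regions.

Two qualifications delimit the result. The departures from linear trading are large only on an event of small probability, so the result concerns uniqueness and does not dispute the accuracy of the linear predictions. Also, the insiders use private randomization, or equivalently a private signal unrelated to the value. I do not determine whether the linear equilibrium is unique when orders must be deterministic functions of the value alone.

The paper belongs to the literature on uniqueness in Kyle's auction. \citet{RochetVila1994} obtain uniqueness when the insider observes the noise trade. For the original model with one insider, \citet{BoulatovKyleLivdan2012} and \citet{McLennanMonteiroTourky2017} work under regularity conditions on the strategy, which \citet{MonteiroTourky2026} remove. With several informed traders, \citet{LambertOstrovskyPanov2018} prove that there is a unique \emph{linear} equilibrium for essentially arbitrary Gaussian information. The closest work is \citet[Appendix C]{Sonntag2026}. He proves that, with identically informed insiders, the linear equilibrium is unique among symmetric pure strategies in a small ball of a weighted $C^2$ norm, and he lists global uniqueness for two or more insiders as open. The present result shows that in mixed strategies global uniqueness fails, and that the linear equilibrium is not isolated in mean square. \citet{KuhnLorenz2024} allow randomization in discrete Kyle games in order to obtain existence.

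The construction also draws on oligopoly theory. A floor on the price can produce multiple Cournot equilibria under uncertainty \citep{Lagerlof2007}. Here a similar floor on the margin is generated by Bayes' rule. The potential used for extreme values is the ordinal potential of \citet{MondererShapley1996}. The two-band Hermite form of the linearized equilibrium map, which I rederive and use for moderate values, appears in \citet{Sonntag2026}.

\section{The Model}\label{sec:model}

\subsection{Environment and payoffs}

An asset has a normally distributed value $v$. Each of $N$ insiders observes $v$ and submits an order $x_i\in\R$. Noise traders submit an independent, centered normal order $u$. Market makers observe the flow $Y=X+u$, where $X=\sum_i x_i$, and set a price $P(Y)$. Insider $i$ earns $x_i(v-P(Y))$.

Both variances are positive. By a change of units, I assume that
\[
u\sim\mathcal N(0,1),\qquad v\sim\mathcal N\bigl(0,(N+1)^2/N\bigr),
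\qquad\text{and write}\qquad \kappa=\frac{N}{N+1}.
\]
The prior density is $\gamma(v)\propto\exp\{-\kappa v^2/(2N+2)\}$. The standard normal density and distribution function are $\phi$ and $\Phi$. The expected price of a total order $x$ is
\[
p(x)=\E[P(x+u)].
\]

\subsection{Strategies and equilibrium}

A strategy assigns to each value, measurably, a probability distribution over orders. Given $v$, the orders are independent of each other and of $u$.

\begin{definition}\label{def:eq}
A strategy profile and a pricing rule form an equilibrium if (i) $P(Y)=\E[v\mid Y]$, and (ii) for every $v$ and $i$, the order of insider $i$ is concentrated on the maximizers over $x\in\R$ of $x\,\E\bigl[v-p\bigl(x+\sum_{j\ne i}x_j\bigr)\mid v\bigr]$.
\end{definition}

Equilibria that agree almost everywhere are identified. In the present units, the linear equilibrium is $x_i=v/(N+1)$ and $P(y)=y$. Its total order is $\kappa v$, its flow has density $f_0(y)\propto\exp\{-y^2/(2N+2)\}$, and its posterior after flow $y$ is $\mathcal N(y,1/\kappa)$.

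\section{Multiplicity of Equilibria}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $N\ge2$. There are constants $\nu>0$ and $L_0$ such that, for every $L\ge L_0$, there is a symmetric equilibrium with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each insider randomizes between two orders when $|v|$ lies in one of four intervals of positive length, the lowest of which starts at $\nu L$. At all other values the order is deterministic.
\item The expected price $p$ is strictly decreasing on some interval. In particular, $P$ is neither linear nor monotone.
\item Orders have finite moments of all orders, and $\E|x_i-v/(N+1)|^q\to0$ as $L\to\infty$, for every $q\ge1$.
\end{enumerate}
\end{theorem}

By (i), different values of $L$ give different equilibria. By (iii), no moment restriction on strategies excludes them. The theorem combines with the known result for one insider to give a sharp boundary.

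\begin{corollary}\label{cor:iff}
The market has a unique equilibrium if $N=1$ and a continuum of equilibria if $N\ge2$.
\end{corollary}

Randomization adds nothing for a monopolist, whose best reply is single valued at almost every value whatever the pricing rule. With a rival, the rival's mixing probability can adjust to the value and keep an insider indifferent on a whole interval. Any private signal can carry this randomization.

\begin{corollary}\label{cor:pure}
Let $N\ge2$, and suppose insider $i$ observes $(v,\varepsilon_i)$, where the $\varepsilon_i$ are standard normal and independent of each other and of $(v,u)$. This market has a continuum of nonlinear equilibria in pure strategies.
\end{corollary}

This market is an instance of the Gaussian environment of \citet{LambertOstrovskyPanov2018}. Their uniqueness theorem therefore does not extend beyond linear equilibria, even with one asset, independent noise, and pure strategies.

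\section{The Construction}\label{sec:construction}

\subsection{Scales and a limiting price}

Fix $N\ge2$. The large parameter $L$ is the flow at which the price will jump. For a small $\eta>0$, set
\begin{gather*}
A=\sqrt L,\qquad B=\frac{L}{N-1},\qquad \omega=e^{-L^2/(2N+2)},\\
V=\frac{(1-\eta)L}{\sqrt\kappa},\qquad W=\frac{(1+\eta)L}{\sqrt\kappa},\qquad M=V-L=kB.
\end{gather*}
Insiders will randomize at values near $V$, on a set with probability of order $\omega$. Their large order will be about $B$, and the price will jump by about $M$. The constant $k$ does not depend on $L$. At $\eta=0$ it equals $(N-1)/(N+\sqrt{N^2+N})$, which increases in $N$ from $0.2247\ldots$ toward $1/2$. I can therefore fix $\eta$ so that
\begin{equation}\label{eq:eta}
0.22<k<\tfrac12,\qquad (1+\eta)^2<\frac{2N+2}{2N+1},\qquad 3\eta\,C_*(N+1)^2<1.
\end{equation}
Here $C_*$ is the constant of Lemma~\ref{lem:far}. It depends only on $N$, and the third inequality is not used before Proposition~\ref{prop:verify}. The second inequality implies $\kappa W/L<1$. Finally, define $\zeta>0$, $T$ and $\alpha$ by
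\[
\phi(\zeta)=\frac1A,\qquad T=\frac{N}{N-1}(L-\zeta-A),\qquad \alpha=\frac{1+k}{3}\in\Bigl(\frac13,\frac12\Bigr).
\]
Then $\zeta\sim\sqrt{\log L}$ and $T=L+B+O(A)$. The total order will be close to $T$ when all insiders submit the large order.

Near $T$, the expected price will be approximately $V+\hat p_\pi(x-T)$, where $\pi=(\Delta,\chi,h)$ is a vector of parameters and
\begin{equation}\label{eq:phat}
\hat p_\pi(\tau)=\E\left[\frac{\Delta+\chi e^{4(\tau+u-h)}}{1+e^{2(\tau+u-h)}}\right].
\end{equation}

\begin{lemma}\label{lem:limit}
There is $\pi^*=(\Delta^*,\chi^*,h^*)$ with $\Delta^*,\chi^*>0$ such that $\hat p=\hat p_{\pi^*}$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\hat p'(1)=\hat p'(-1)=-k$ and $\hat p'(3)=0$, with $\hat p''(1)>0$, $\hat p''(-1)<0$, $\hat p''(3)>0$.
\item $\hat p'<0$ on $(-\infty,3)$, $\hat p'>0$ on $(3,\infty)$, and $\hat p(-\infty)=\Delta^*$.
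\item The map $\pi\mapsto(\hat p_\pi'(1),\hat p_\pi'(-1),\hat p_\pi'(3))$ has an invertible derivative at $\pi^*$.
\item There are $\tau_3^*<-2$ and $\rho\in(0,1/25)$ with $\hat p'(\tau_3^*)=-k\rho$ and $\hat p''(\tau_3^*)\ne0$.
\end{enumerate}
\end{lemma}

The limiting price is thus a well with its bottom at $3$. Three groups of values will trade on its falling side and one at the bottom.

\subsection{Candidate profiles and their prices}

Group $g\in\{1,2,3,4\}$ is the closed interval $I_g$ of values that has left endpoint $\theta_g$ and prior probability
\[
\omega_g=\omega\, n_g\exp\bigl\{(\tau_g^*)^2/2-\tau_g^*h\bigr\},
\]
where $\theta_g$, $n_g$ and $\tau_g^*$ are given in the table.
\begin{center}
\begin{tabular}{cccc}
\toprule
$g$ & $\theta_g$ & $n_g$ & $\lambda_g^*=(\beta_g^*,\sigma_g^*,\tau_g^*)$\\
\midrule
1 & $V$ & $1$ & $(0,\,1,\,1)$\\
2 & $V+\Delta$ & $1$ & $(0,\,1,\,-1)$\\
3 & $V+k(1-\rho)A$ & $1/L$ & $(0,\,\rho,\,\tau_3^*)$\\
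4 & $V+A$ & $\chi/A$ & $(\alpha,\,\alpha^{-2},\,3)$\\
\bottomrule
\end{tabular}
\end{center}
Since $\gamma(V)$ is a constant multiple of $\omega^{(1-\eta)^2}$, these intervals have length $O(e^{-cL^2})$ for some $c>0$. For large $L$ and $\pi$ near $\pi^*$, they are disjoint and lie in $[V,W]$.

At a value in $I_g$, each insider submits a small order $a$ with probability $s$ and a large order $b$ otherwise. I describe this lottery by a vector $\lambda=(\beta,\sigma,\tau)$, where
\begin{equation}\label{eq:coords}
s=\frac\sigma A,\qquad b=\frac{T+\tau}{N},\qquad
a=\begin{cases}L-\zeta+\beta/\zeta-(N-1)b, & g\le3,\\ \beta B, & g=4.\end{cases}
\end{equation}
For $g\le3$, the small order is $A+O(1)$, and together with $N-1$ large orders it reaches the foot of the price jump.

Three further small constants $d\ge r\ge r'>0$ are fixed in this order, after $\eta$ and before $L$.

\begin{definition}\label{def:candidate}
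A candidate is a symmetric profile in which orders at $-v$ are the negatives of orders at $v$, and which is specified for $v\ge0$ by the following data.
\begin{enumerate}[label=(\alph*)]
\item A vector $\pi$ with $|\pi-\pi^*|\le r'$, which determines the intervals $I_g$.
\item For each $g$, a lottery $\lambda_g(v)$, $v\in I_g$, in the cube of radius $r$ around $\lambda_g^*$. When $I_g$ is rescaled to $[0,1]$, $\lambda_g$ is $(1/L)$-Lipschitz. For $g\ne3$, its last coordinate at $\theta_g$ is $\tau_g^*$.
\item An odd $1$-Lipschitz function $\delta$ on $[-W,W]$ with $|\delta|\le L^{-20}$. At values in $[0,W]$ outside the intervals, the total order is $X(v)=\kappa v+\delta(v)$.
\item A nondecreasing total order $X(v)\ge0$ for $v>W$.
\end{enumerate}
In (c) and (d), each insider submits $X(v)/N$.
\end{definition}

I call the values in (b), (c) and (d), together with their negatives, \emph{mixing}, \emph{ordinary} and \emph{extreme}. From now on, $P$ is the price that Bayes' rule assigns to a candidate. It is odd. All estimates are for $L\to\infty$ and are uniform over candidates. The letters $C$ and $c$ denote positive constants independent of $L$, and $C$ is also independent of $d$, $r$ and $r'$.

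\begin{lemma}\label{lem:price}
If $d$ and $r$ are small and $L$ is large, every candidate satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item $|P(y)|\le C(1+|y|)$, with $C$ depending only on $N$.
\item For $-L\le z\le0$ and $j=0,1,2$,
\[
\Bigl|\frac{d^j}{dz^j}\bigl(p(L+z)-L-z-M\Phi(z)\bigr)\Bigr|\le L^{2/3}\phi(z)+L^{-5}.
\]
\item $p(x)\ge\min\{x,V\}-1$ for $x\ge0$, and $p(L+z)\ge L-1+M\Phi(z-1/A)$ for $z\ge0$.
\item On $L+B[\alpha-2r,\alpha+2r]$, the functions $p-\theta_4$, $p'$ and $p''$ are $O(L^{-5})$.
\item $p\ge\theta_4-1$ on $L+B[\frac\alpha2+d,\frac{1+\alpha}2-d]$ and on $[T+L^{1/4},\infty)$. Also, $p\ge\theta_3-1$ on $[L+B(\frac\alpha2+d),\,T-L^{1/4}]$.
\item $p(T+\cdot)-V-\hat p_\pi\to0$ in $C^2$ on compact sets. For $|t|\le2L^{1/4}$,
\[
p(T+t)\ge V+\Delta-Ce^{-|t|}-o(1).
\]
\end{enumerate}
\end{lemma}

The price is therefore almost linear up to $L$, where it jumps to about $V$. Between $L$ and $T$ it is raised further by groups 4 and 3, which deters orders of intermediate size. At $T$ it dips into the well. Extreme values matter only above the jump, and they do not undercut these lower bounds.

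\subsection{The fixed point}

Fix a candidate, and hence $p$. If the other insiders use the lottery $\lambda$ at a value $v\in I_g$, an order $x$ earns
\begin{equation}\label{eq:U}
U(x)=xD(x),\qquad D(x)=\sum_{j=0}^{N-1}w_j\bigl[v-p\bigl(x+(N-1-j)b+ja\bigr)\bigr],
\end{equation}
where $w_j=\binom{N-1}{j}s^j(1-s)^{N-1-j}$. For $\lambda$ to be a best reply to itself, it is necessary that
\begin{equation}\label{eq:local}
U'(a)=0,\qquad U(a)=U(b),\qquad U'(b)=0.
\end{equation}

\begin{lemma}\label{lem:local}
Let $r$ and then $r'$ be small, and let $L$ be large. For every candidate and every $v\in I_g$, the system \eqref{eq:local} has exactly one solution $\hat\lambda_g(v)$ in the cube of radius $r$ around $\lambda^*_g$. The solution is continuous in the candidate and Lipschitz in $v$ with a bounded constant. Moreover, $\hat\lambda_g(v)=\lambda_g^\infty(\pi)+o(1)$, where $\lambda_g^\infty$ is smooth and $\lambda_g^\infty(\pi^*)=\lambda_g^*$. The map $\mathcal T(\pi)=(\tau_1^\infty,\tau_2^\infty,\tau_4^\infty)(\pi)$ has an invertible derivative at $\pi^*$.
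\end{lemma}

The last statement lets the three parameters in $\pi$ hold groups 1, 2 and 4 at the positions that generate the well. Group 3 is too rare to affect the limiting price.

\begin{proposition}\label{prop:fixed}
For large $L$, there is a candidate such that
\begin{enumerate}[label=(\roman*)]
\item $\lambda_g(v)$ solves \eqref{eq:local} at every $v\in I_g$, with $\lambda_g(v)=\lambda_g^*+o(1)$ and $\pi=\pi^*+o(1)$;
\item at every ordinary value, $p(X(v))+X(v)p'(X(v))/N=v$;
\item at every $v>W$, $X(v)$ maximizes $x^N(v-p(x))$ over $x\ge0$;
\item $(\E|X|^q)^{1/q}\le C_qL$ for every $q\ge1$.
\end{enumerate}
\end{proposition}

\subsection{Global optimality}

The conditions just obtained do not yet exclude large deviations. One danger is that the mixing values hold the price near $V$ over a very long range of flows. An insider with a slightly higher value could then earn a small margin on a huge order. The next result bounds that range.

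\begin{lemma}\label{lem:far}
There is a constant $C_*$, depending only on $N$, such that for large $L$ the candidate of Proposition~\ref{prop:fixed} satisfies $p(x)\ge W-e^{-x^2/10}$ for all $x\ge C_*L$.
\end{lemma}

A long range of low prices would require a wide gap in the orders of extreme values. The values beyond the gap would then be recognized as a group and would earn almost no margin. Maximizing the potential with such margins would make orders grow faster than their moments allow.

\begin{proposition}\label{prop:verify}
If $d$ is small and $L$ is large, the candidate of Proposition~\ref{prop:fixed}, with its Bayes price, is an equilibrium.
\end{proposition}

For groups 1 and 2, the small order earns a margin of about $M$ on about $A$ units. The large order earns the same margin on about $B$ units, but only when a rival holds back, which has probability about $A/B$. Trimming the large order would improve the price when a rival holds back. It would worsen the price when none does, because the flow would move up the falling side of the well. These two effects cancel at the margin.

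\section{Conclusion}\label{sec:conclusion}

Uniqueness in Kyle's Gaussian auction depends on the insider being a monopolist. A monopolist who is offered the linear price over the usual range of flows can always collect the linear profit. A competing insider cannot, since rivals may use up that range. This allows a set of rare values to sustain aggressive trading and the nonlinear price that it produces.

Two questions remain. One is uniqueness among deterministic functions of the value. Any proof must use that restriction, because the conclusion is false without it. The other is whether nonlinear equilibria can differ substantially from the linear one at typical values.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

A quantity is called \emph{negligible} if it is $O(L^{-n})$ for every $n$.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:limit}}]
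Let $\psi(\tau)=\frac12\E[\sech^2(\tau+u)]$. The identity $e^{4z}/(1+e^{2z})=e^{2z}-1+1/(1+e^{2z})$ gives
\[
\hat p_\pi'(\tau)=-c_1\psi(\tau-h)+c_2e^{2\tau},\qquad c_1=\Delta+\chi,\quad c_2=2\chi e^{2-2h}.
\]
The change of variables $\pi\mapsto(c_1,c_2,h)$ is a diffeomorphism.

The function $\psi$ is even and log-concave, as a convolution of two such functions. It satisfies $|\psi'|<2\psi$ because $\sech^2$ does. Since $\cosh u\le e^{u^2/2}$, we have $\E\sech^2u\ge3^{-1/2}$, so by Cauchy--Schwarz
\[
\frac{\psi(1)}{\psi(0)}=e^{-1/2}\,\frac{\E\sech u}{\E\sech^2u}\le e^{-1/2}3^{1/4}<0.8 .
\]
Log-concavity then gives $-\psi'\ge\psi/5$ on $[1,\infty)$.

Put $\epsilon=e^{-4}-e^{-8}<0.02$ and $Q(h)=\psi(1-h)-\psi(1+h)-\epsilon\psi(3-h)$. Then
\begin{equation}\label{eq:Q}
\hat p_\pi'(1)-\hat p_\pi'(-1)-\epsilon\hat p_\pi'(3)=-c_1Q(h).
\end{equation}
We have $Q(0)<0$ and $Q(1)=\psi(0)-(1+\epsilon)\psi(2)>0$. For $h\in[0,1]$, $\psi(3-h)\le\psi(1+h)$, so $Q'(h)\ge\psi(1+h)/5-2\epsilon\psi(3-h)>0$. Let $h=h^*$ be the root of $Q$ in $(0,1)$, and set
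\[
c_1=\frac{k}{\psi(1-h)-e^{-4}\psi(3-h)}>0,\qquad c_2=c_1e^{-6}\psi(3-h).
\]
The three equations in (i) follow. Also $0<\chi^*=\frac12c_1\psi(3-h)e^{2h-8}<c_1$, so $\Delta^*>0$. The second derivative $-c_1\psi'(\tau-h)+2c_2e^{2\tau}$ is positive at $1$ and $3$. At $-1$ it is at most $c_1[-\psi(1+h)/5+2e^{-8}\psi(3-h)]<0$.

Since $|\psi'|<2\psi$, the function $e^{-2\tau}\hat p'(\tau)$ is strictly increasing. With \eqref{eq:phat}, this gives (ii). For (iii), take a vector in the kernel of the derivative. By \eqref{eq:Q} and $Q(h^*)=0<Q'(h^*)$, its $h$-component vanishes. The equations at $1$ and $3$ then force the other components to vanish, since $e^6\psi(1-h)\ne e^2\psi(3-h)$. Part (iv) holds because $\hat p'$ is negative and tends to zero at $-\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:price}}]
\emph{Growth.} Let $f$ be the density of $Y$. The values $|v|\le1$ give $f(y)\ge c\,e^{-(|y|+2)^2/2}$. Choose $t>0$ with $\E e^{tv^2}<\infty$. By Jensen's inequality, $e^{tP(y)^2}\le\E[e^{tv^2}\mid Y=y]\le C/f(y)$. This proves (i).

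\smallskip
\noindent\emph{Flows below the jump.} Extend $\delta$ by zero, and let $\E_y$ denote expectation over $v\sim\mathcal N(y,1/\kappa)$. The integral of $(1+|v|)\gamma(v)$ is $O(L\omega)$ over mixing values and $O(L\omega^{(1+\eta)^2})$ over extreme values. For ordinary $v$ and $|y|\le2L$,
\[
\frac{\phi(y-\kappa v-\delta(v))}{\phi(y-\kappa v)}=1+(y-\kappa v)\delta(v)+O(L^2\delta(v)^2).
\]
If $|y|\le L-1/A$, then $\omega/f_0(y)\le e^{-cA}$, and Bayes' rule gives
\begin{equation}\label{eq:lin}
P(y)-y=\E_y[(v-y)(y-\kappa v)\delta(v)]+O(L^{-17}\E_y|\delta|)+O\bigl(L\omega/f_0(y)\bigr).
\end{equation}
In particular, $|P(y)-y|\le L^{-10}$ there.

If $|y-L|\le1/A$, the same expansion shows that the posterior mean over ordinary values is $y+O(L^{-18})$, because $\mathcal N(y,1/\kappa)$ puts negligible mass on $|v|\ge V$. The other positive values are at least $V$. The other negative values submit nonpositive orders and contribute negligibly. Hence $P(y)\ge y-L^{-10}$ on this window.

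\smallskip
\noindent\emph{Flows above the jump.} Sort the outcomes at positive mixing values into clusters:
\begin{itemize}
\item the \emph{edge} cluster of group $g\le3$ has one small order and total $L-\zeta+O(1/\zeta)$;
\item the \emph{middle} cluster, of group 4, has one small order and total $L+\beta B+O(A)$, where $|\beta-\alpha|\le r$;
\item the \emph{top} cluster of group $g$ has no small order and total $T+\tau$.
\end{itemize}
Each cluster has probability between $\omega L^{-3}$ and $C\omega$. Every other outcome with $v\le W$ has total order at most $(1-c)L$, because $\kappa W/L<1$ and $\alpha+r<1/2$. Call these outcomes the background.

At $y=L+1/A$, the density of the background, weighted by $1+|v|$, is at most $CLf_0(y)+\omega e^{-cL^2}\le\omega e^{-cA}$. The density of an edge cluster is at least $\omega L^{-4}$. The ratio is negligible, and it decreases in $y$ because the background lies to the left of the edge clusters. So for all $y\ge L+1/A$, up to a negligible error, the posterior is carried by the clusters and by values above $W$. Therefore
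\begin{equation}\label{eq:Plower}
\begin{aligned}
P(y)&\ge\min\{y,V\}-L^{-10} &&\text{for } y\ge-L/2,\\
P(y)&\ge V-L^{-10} &&\text{for } y\ge L+1/A.
\end{aligned}
\end{equation}
Convolving with $\phi$ and using (i) gives (iii).

For $L+1/A\le y\le L+L^{1/4}$, values above $W$ are also negligible against an edge cluster, so $P(y)=V+O(A)$. Thus $P(y)-y-M\one\{y>L\}$ is $O(L^{-10})$ for $|y|\le L-1/A$, is $O(L)$ for $|y-L|\le1/A$, and is $O(A)$ on $[L+1/A,L+L^{1/4}]$. Convolve with $\phi^{(j)}$ and evaluate at $L+z$. The second and third ranges contribute $O(A(1+z^2)\phi(z))$ if $-\log L\le z\le0$, and a negligible amount if $z<-\log L$. By (i), flows outside the three ranges contribute a negligible amount. This proves (ii).

\smallskip
\noindent\emph{Comparison of clusters.} Cluster probabilities differ by powers of $L$, while
\[
\frac{\phi(y-x'')}{\phi(y-x')}=\exp\Bigl\{-(x'-x'')\Bigl(y-\frac{x'+x''}2\Bigr)\Bigr\}.
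\]
Since $r\le d$, this gives four comparisons:
\begin{itemize}
\item for $y\ge L+B(\frac\alpha2+\frac{2d}3)$, edge clusters are negligible against the middle one;
\item for $y\le L+B(\frac{1+\alpha}2-\frac{2d}3)$, top clusters are negligible against the middle one;
\item for $y\le T-\frac12L^{1/4}$, the tops of groups 1 and 2 are negligible against that of group 3;
\item for $y\ge T+\frac12L^{1/4}$, all other clusters are negligible against the top of group 4.
\end{itemize}
Values above $W$ exceed $\theta_4$, so (v) follows on convolving with $\phi$. On $L+B[\alpha-3r,\alpha+3r]$, the middle cluster has density at least $\omega e^{-9r^2B^2}$. For small $r$, values above $W$ are negligible against it too. Hence $P-\theta_4$ is negligible there, which gives (iv).

Finally, let $y=T+t$ with $|t|\le3L^{1/4}$. Only the top clusters are not negligible. Relative to group 2, the posterior weights of groups 1, 4 and 3 are
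\[
(1+o(1))e^{2(t-h)},\qquad (1+o(1))\frac\chi Ae^{4(t-h)},\qquad O(L^{-1}e^{C|t|}).
\]
So the difference between $P(T+t)-V$ and $(\Delta+\chi e^{4(t-h)})/(1+e^{2(t-h)})$ tends to zero locally uniformly and is bounded by $Ce^{C|t|}$. Dominated convergence gives the first claim in (vi). For $t\le0$, the posterior probability of group 1 is at most $Ce^{2t}$. For $t\ge0$, group 4 gives $P(T+t)-V\ge\min\{A,e^{2t}\}/C-o(1)$. In both cases $P(T+t)\ge V+\Delta-Ce^{-|t|}-o(1)$, and the second claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:local}}]
The weights in \eqref{eq:U} satisfy
\begin{equation}\label{eq:w}
w_0=1-O(1/A),\qquad w_1=(1+O(1/A))\,\sigma A/B,\qquad w_j=O(1/L)\quad(j\ge2),
\end{equation}
and these expansions may be differentiated in $\sigma$. At $x=a$ or $x=b$, each total order in \eqref{eq:U} is of one of three kinds.

With no small order, the total is $T+\tau$, where Lemma~\ref{lem:price}(vi) applies. With two or more small orders, it lies in $[0,(1-c)L]$, where $p$ is within $O(L^{-5})$ of the identity in $C^2$. With one small order, it is $E=a+(N-1)b$. For $g=4$, Lemma~\ref{lem:price}(iv) applies at $E$. For $g\le3$, we have $E=L-\zeta+\beta/\zeta$, and Lemma~\ref{lem:price}(ii) gives
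\begin{equation}\label{eq:edge}
p(E)=E+o(A),\qquad p'(E)=(1+o(1))\frac{Me^\beta}A,\qquad p''(E)=(1+o(1))\frac{\zeta Me^\beta}A .
\end{equation}

For $g\le3$, it follows that $D(a)=M+O(A)$ and $D(b)=kA(1-\sigma_g^*+\sigma)+o(A)$. Hence
\begin{equation}\label{eq:F123}
\Bigl(\frac{U'(a)}M,\ \frac{U(a)-U(b)}{AM},\ \frac{U'(b)}B\Bigr)
=\bigl(1-e^\beta,\ \ \sigma_g^*-\sigma,\ \ -\hat p_\pi'(\tau)-k\sigma e^\beta\bigr)+o(1).
\end{equation}
For $g=4$, the margin with two small orders is $(1+k-2\beta)B+O(A)$, and $D(b)=A+O(1)$. Hence
\begin{multline}\label{eq:F4}
\Bigl(\frac{U'(a)}A,\ \frac{U(a)-U(b)}{AB},\ \frac{U'(b)}B\Bigr)\\
=\bigl(\sigma(1+k-3\beta),\ \ \sigma\beta(1+k-2\beta)-1,\ \ -\hat p_\pi'(\tau)\bigr)+o(1).
\end{multline}

Both expansions hold in $C^1$ as functions of $\lambda$, since one differentiation involves $p$ only up to its second derivative. For $g\le3$, $E$ depends on $\beta$ alone and $dE/d\beta=1/\zeta$, which cancels the factor $\zeta$ in \eqref{eq:edge}; all other totals have bounded derivatives in $\lambda$. For $g=4$, differentiation in $\beta$ multiplies the $O(L^{-5})$ errors by $O(L)$ and does not move $T+\tau$.

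By Lemma~\ref{lem:limit}, the limiting systems vanish at $(\lambda_g^*,\pi^*)$. Their derivatives in $\lambda$ are triangular there, with diagonal $(-1,-1,-\hat p''(\tau_g^*))$ for $g\le3$ and $(-3\alpha^{-2},\alpha^2,-\hat p''(3))$ for $g=4$. Call this invertible matrix $J_g$, and let $F_g$ be the left side of \eqref{eq:F123} or \eqref{eq:F4}. For small $r$, smaller $r'$ and large $L$, the map $\lambda\mapsto\lambda-J_g^{-1}F_g(\lambda)$ is a contraction of the cube into itself, with modulus at most $1/2$. This gives existence, uniqueness, continuity, and convergence to the zero $\lambda_g^\infty(\pi)$ of the limiting system. The Lipschitz bound holds because $F_g$ is affine in $v$ with bounded slope.

The components of $\mathcal T(\pi)$ solve $\hat p_\pi'(\tau)=-k$, $-k$ and $0$. Parts (i) and (iii) of Lemma~\ref{lem:limit} show that $\mathcal T'(\pi^*)$ is invertible.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:fixed}}]
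\emph{A fixed point with capped orders.} Fix $\bar x\ge1$ and consider the candidates with $X\le\bar x$ on $(W,\infty)$. Give $\delta$ and the rescaled $\lambda_g$ the uniform norm, and give the extreme orders the norm $\int_W^\infty|X|\gamma$. These data form a compact convex set. If the data converge, then $P$ converges pointwise, so by Lemma~\ref{lem:price}(i) $p$ converges in $C^2$ on compact sets. Define new data as follows.

(a) Let $\hat\tau$ collect the last coordinates of $\hat\lambda_g(\theta_g)$ for $g=1,2,4$, and let $\tau^*=(1,-1,3)$. Replace $\pi$ by $\pi-\mathcal T'(\pi^*)^{-1}(\hat\tau-\tau^*)$. Since $\hat\tau=\mathcal T(\pi)+o(1)$, for small $r'$ the new vector is within $\frac12|\pi-\pi^*|+o(1)$ of $\pi^*$.

(b) Replace $\lambda_g$ by $\hat\lambda_g$, as functions on $[0,1]$. For $g\ne3$, subtract the constant $\hat\tau_g-\tau_g^*$ from the last coordinate. The Lipschitz requirement holds because $I_g$ is exponentially short.

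(c) Let $\Lambda(x)=p(x)+xp'(x)/N-x/\kappa$. By Lemma~\ref{lem:price}(ii), $\Lambda$ and $\Lambda'$ are $O(L^{-4})$ for $|x|\le\kappa W+1$. So for $|v|\le W$ the equation
\begin{equation}\label{eq:dhat}
\hat\delta(v)=-\kappa\Lambda\bigl(\kappa v+\hat\delta(v)\bigr)
\end{equation}
has a unique solution in $[-1,1]$, which is odd and $O(L^{-4})$-Lipschitz. This equation is the condition in part (ii) for the total order $\kappa v+\hat\delta(v)$. Replace $\delta$ by $\mu\hat\delta$, where $\mu=\min\{1,L^{-20}/\sup|\hat\delta|\}$.

(d) For $v>W$, replace $X(v)$ by the largest maximizer of $x^N(v-p(x))$ on $[0,\bar x]$. The maximum $\Pi(v)$ is convex in $v$, and the $N$th power of any maximizer is a subgradient. So the maximizer is nondecreasing, and it is unique at all but countably many $v$.

This map is continuous and sends the set into itself. By Schauder's theorem it has a fixed point. There, (a) forces $\hat\tau=\tau^*$ and $\pi=\pi^*+o(1)$. Nothing is then subtracted in (b), which gives part (i).

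\smallskip
\noindent\emph{Removing the cap.} For $v>W$, let $m(v)=v-p(X(v))$. Then $0<m(v)\le v+1$ and $\Pi=X^Nm$. With $v'=v+1/v$, convexity gives $X(v)^N\le v\,X(v')^Nm(v')$. For odd $j\ge N$, and since $N\ge2$, this implies $(X(v)/v)^j\le C_jX(v')^jm(v')$. As $\gamma(v)\le C\gamma(v')$,
\begin{equation}\label{eq:mom}
\E[(X/v)^j;\,v>W]\le C_j\,\E[X^jm;\,v>W].
\end{equation}
Let $Z=(\E|X|^{j-1/2})^{1/(j-1/2)}$. Bayes' rule gives $\E[(v-P(Y))Y^j]=0$. Also $|Y^j-X^j|\le C_j(1+|X|)^{j-1}(1+|u|)^j$, and each moment of $v-P(Y)$ is bounded by a constant. By H\"older's inequality,
\[
\E[(v-P(Y))X^j]\le C_j(1+Z)^{j-1}.
\]
Values with $|v|\le W$ have $|X|\le2L$ and contribute $O(L^j)$ to the left side. The extreme values contribute $2\E[X^jm;v>W]$. Combining this with \eqref{eq:mom} and applying H\"older's inequality to $X=(X/v)v$, we get $Z^j\le C_j(L^j+(1+Z)^{j-1})$. Hence $Z\le C_jL$, whatever the cap. Since $X$ is nondecreasing on $(W,\infty)$, Markov's inequality then gives
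\begin{equation}\label{eq:crude}
X(v)\le e^{v^2}\qquad\text{for }v>W.
\end{equation}

Let $\bar x\to\infty$. By \eqref{eq:crude} and Helly's theorem, along a subsequence the extreme orders converge pointwise and the other data converge uniformly. The limit is a candidate, and $p$ again converges in $C^2$ on compact sets. The limit is therefore fixed by (a), (b) and (c), and it satisfies part (iii). Fatou's lemma gives part (iv), and \eqref{eq:crude} persists.

\smallskip
\noindent\emph{The linearized map.} To obtain part (ii), it remains to show that $\mu=1$. Let $\|\cdot\|$ be the norm of $L^2(\gamma)$, and define
\begin{align*}
(\mathcal R\delta)(y)&=\E_y[(v-y)(y-\kappa v)\delta(v)],\\
(\mathcal SR)(v)&=-\kappa\,\E\bigl[R(\kappa v+u)(1+\kappa vu/N)\bigr],
\end{align*}
where the second expectation is over $u$. Then $-\kappa\Lambda(\kappa v)=\mathcal S(P-\mathrm{id})(v)$. Let $\mathcal M=\mathcal S\mathcal R$.

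With $G(y)=\E_y\delta$, Gaussian integration by parts gives $\mathcal R\delta=-G+(yG'-(N+1)G'')/N$. Let $H_n$ be the monic Hermite polynomial of degree $n$ in the standardized value. In the linear equilibrium, the value and the flow have correlation $\sqrt\kappa$. So if $\delta=H_n$, then $G$ is $\kappa^{n/2}$ times the same polynomial in the standardized flow, and $\mathcal R\delta=(n/N-1)G$. Applying $\mathcal S$,
\[
\mathcal MH_n=\kappa^{n+1}\Bigl(1-\frac nN\Bigr)\Bigl[\Bigl(1+\frac nN\Bigr)H_n+\frac{n(n-1)}NH_{n-2}\Bigr].
\]
In the orthonormal Hermite basis, $\mathcal M$ has two bands whose entries tend to zero, so it is compact. Its diagonal entries are at most $\kappa$. For $\mu\in[0,1]$, the coefficients of a vector in the kernel of $I-\mu\mathcal M$ therefore satisfy $(1-\kappa)|c_n|\le\epsilon_n|c_{n+2}|$ with $\epsilon_n\to0$. Since they are bounded, iteration shows that they vanish. By the Fredholm alternative and continuity in $\mu$, the operators $I-\mu\mathcal M$ have uniformly bounded inverses for $\mu\in[0,1]$.

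\smallskip
\noindent\emph{The bound on $\delta$ is slack.} Let $\vartheta=(N+1)/(2N+1)$. Use \eqref{eq:lin} for $|y|\le L-1/A$. For other $y$, use Lemma~\ref{lem:price}(i) and $\omega/f_0(y)\ge e^{-A}$. This gives $P-\mathrm{id}=\mathcal R\delta+R_1+R_2$ on $\R$, where
\[
|R_1(y)|\le CL^{-17}\E_y|\delta|,\qquad |R_2(y)|\le e^{2A}\omega^\vartheta(1+|y|)\,e^{y^2/(4N+2)}.
\]
By Cauchy--Schwarz, the restriction of $\mathcal SR_1$ to $[-W,W]$ has norm $O(L^{-16})\|\delta\|$. The convolution of $e^{y^2/(4N+2)}$ with $\phi$ is a multiple of $e^{x^2/(4N)}$, which at $x=\kappa v$ is a multiple of $\gamma(v)^{-1/2}$. The polynomial factors add only powers of $L$. So the restriction of $\mathcal SR_2$ to $[-W,W]$ has norm at most $e^{3A}\omega^\vartheta$.

By \eqref{eq:dhat}, $\delta=\mu\hat\delta=-\mu\kappa\Lambda(\kappa v)+O(L^{-4}|\delta|)$ on $[-W,W]$. By compactness of $\mathcal M$, the part of $\mathcal M\delta$ outside $[-W,W]$ has norm $o(1)\|\delta\|$. Altogether,
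\[
\|(I-\mu\mathcal M)\delta\|\le o(1)\|\delta\|+e^{3A}\omega^\vartheta,
\qquad\text{so}\qquad \|\delta\|^2\le Ce^{6A}\omega^{2\vartheta}.
\]
If $\mu<1$, then $\sup|\delta|=L^{-20}$, and the Lipschitz bound gives $\|\delta\|^2\ge L^{-60}\gamma(W)/8=cL^{-60}\omega^{(1+\eta)^2}$. By \eqref{eq:eta}, $(1+\eta)^2<2\vartheta$, so this is impossible for large $L$. Hence $\mu=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:far}}]
By parts (i) and (iii) of Lemma~\ref{lem:price}, there is $C_1\ge2$, depending only on $N$, such that for $v\ge C_1L$ the function $x^N(v-p(x))$ is larger at $6L$ than anywhere on $[0,3L]$. So $X(v)>3L$ on $J=[C_1L,C_1L+1]\subset(W,\infty)$. On $J$, $\gamma\ge e^{-C_1^2L^2}$. Let $K=2C_1+2$ and $H=(3+3K)L$. I claim that
\begin{equation}\label{eq:nogap}
\Pr(3L\le X\le H)\ge e^{-K^2L^2}.
\end{equation}

Suppose not. Then the events $\{X>H\}$ and $\{Y>(3L+H)/2\}$ differ with probability at most $3e^{-K^2L^2}$. The variable $v-P(Y)$ integrates to zero on the second event. By Cauchy--Schwarz,
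\[
\E[m(v);\,X>H]\le Ce^{-K^2L^2/2}.
\]
Since $m>0$ and $K^2/2>C_1^2+2$, it follows that $X>H$ and $m\le e^{-L^2}$ on a subset of $J$ of length at least $1/2$. The function $\Pi(v)=\max_{x\ge0}x^N(v-p(x))$ satisfies $(\log\Pi)'=1/m$ almost everywhere, and $\Pi(C_1L)\ge1$. So $\log\Pi(C_1L+1)\ge\frac12e^{L^2}$. This contradicts \eqref{eq:crude} and proves \eqref{eq:nogap}.

The values in \eqref{eq:nogap} exceed $W$, and $\gamma\le1$. So the integral of $(v-W)\gamma(v)$ over them is at least $\frac12e^{-2K^2L^2}$. Values below $W$ have total orders at most $2L$. For $y\ge H$, therefore,
\[
f(y)(P(y)-W)\ge\tfrac12e^{-2K^2L^2}\phi(y-3L)-CL\,\phi(y-2L).
\]
Since $\phi(y-3L)/\phi(y-2L)=e^{Ly-5L^2/2}$, the right side is positive for $y\ge C_*L/2$, where $C_*=2(2K^2+3K+3)$. For $x\ge C_*L$, we thus have $P(x+u)\ge W$ unless $u<-x/2$. The claim follows from Lemma~\ref{lem:price}(i).
\end{proof}

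\begin{proof}[\textbf{Proof of Proposition~\ref{prop:verify}}]
By symmetry it suffices to consider $v\ge0$. Parts (ii) and (iii) of Lemma~\ref{lem:price} and the oddness of $p$ give
\begin{equation}\label{eq:left}
p(x)\le L\qquad\text{for all }x\le L-A/2.
\end{equation}

\smallskip
\noindent\emph{Ordinary values.} Let $X_-=(N-1)X(v)/N\ge0$ be the rivals' total. Moving the total order to $x$ yields $(x-X_-)(v-p(x))$. On $|x|\le L-\log L$, this function is strictly concave by Lemma~\ref{lem:price}(ii). It is stationary at $X(v)$, where it is nonnegative and equal to $v^2/(N+1)^2+o(1)$. For $x<-(L-\log L)$ it is negative.

For $L-\log L\le x\le V$, Lemma~\ref{lem:price}(iii) bounds the payoff by $v^2/(N+1)^2-(x-\kappa v)^2+O(L)$. This is less than the payoff at $X(v)$, since $x-\kappa v\ge cL$. For $x\ge V$, the payoff is nonpositive if $v\le V-1$. If $v>V-1$, Lemmas~\ref{lem:price}(iii) and~\ref{lem:far} bound it by $C_*L(W-V+1)\le3\eta C_*L^2$. By \eqref{eq:eta}, this is less than $L^2/(N+1)^2$, and hence less than the payoff at $X(v)$.

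\smallskip
\noindent\emph{Extreme values.} Let $x_0=X(v)/N>0$. Suppose an order $x>0$ leads to the total $X'=x+(N-1)x_0$ with a positive margin. By the inequality of arithmetic and geometric means,
\[
x\,x_0^{N-1}(v-p(X'))\le (X'/N)^N(v-p(X'))\le x_0^N\,m(v).
\]
So no positive order improves on $x_0$. For negative orders, it suffices to show that $p\le v$ to the left of $(N-1)x_0$. If $X(v)\le T+4$, this follows from \eqref{eq:left}.

If $X(v)>T+4$, then all values above $v$ have total orders at least $X(v)$, and all values below $v$ have total orders at most $X(v)$. The rest is the sign-change argument of \citet{Karlin1968}. Writing $(\tilde v,\tilde X)$ for the random value and total order,
\[
f(y)(P(y)-v)\,e^{y^2/2-yX(v)}=\E\bigl[(\tilde v-v)\,\phi(\tilde X)\,e^{y(\tilde X-X(v))}\bigr]
\]
is nondecreasing in $y$. So either $P\le v$ everywhere, in which case we are done, or $P-v$ changes sign once, from negative to positive, at some $y_0$. In the latter case $(p(x)-v)e^{x^2/2-xy_0}$ is nondecreasing, by the same computation. Since $p(X(v))<v$, it follows that $p<v$ to the left of $X(v)$.

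\smallskip
\noindent\emph{Mixing values.} Let $v\in I_g$, and recall that $\lambda_g(v)=\lambda_g^*+o(1)$ and $\pi=\pi^*+o(1)$. The common payoff $U^*=U(a)=U(b)$ is $(k+o(1))AB$ for $g\le3$ and $(1+o(1))AB$ for $g=4$. Negative orders lose money by \eqref{eq:left}, and orders above $C_*L$ lose money by Lemma~\ref{lem:far}. For the remaining orders write $x=\xi B$. By \eqref{eq:w} and Lemma~\ref{lem:price}(iii), the term $j=1$ of $D(x)$ is at most $CA$, and the terms $j\ge2$ are at most $C$. There are four ranges.

\smallskip
\noindent\emph{Range 1: $0\le\xi\le d$.} Write $x+(N-1)b=L+z$, so that $x=A+\zeta+z+O(1)$. By Lemma~\ref{lem:price}(iii), $v-p(L+z)$ is at most $M+CA$ throughout, at most $M/2+CA$ for $z\ge0$, and at most $CA$ for $z\ge\log L$. For $g=4$ this gives $U(x)\le(k+Cd+o(1))AB<U^*$. For $g\le3$ and $z\ge0$, it gives $U(x)\le(k/2+Cd+o(1))AB<U^*$.

For $g\le3$ and $z\le0$, Lemma~\ref{lem:price}(ii) gives
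\[
U'(x)/M=1-\Phi(z)-(1+o(1))\,x\,\phi(z)+o(1).
\]
This is positive for $z\le-\zeta-1/\zeta$ and negative for $z\ge-\zeta+1/\zeta$. In between, $U''$ is dominated by $-xp''(L+z)<0$. The stationary point $a$ is therefore the maximizer over $z\le0$.

\smallskip
\noindent\emph{Range 2: $d\le\xi\le1-d$.} By parts (iii) and (v) of Lemma~\ref{lem:price}, $p(x+(N-1)b)\ge V+A\ell(\xi)-2$, where
\[
\ell(\xi)=\begin{cases}
0, & \xi\le\frac\alpha2+2d,\\
1, & \frac\alpha2+2d<\xi\le\frac{1+\alpha}2-2d,\\
k(1-\rho), & \xi>\frac{1+\alpha}2-2d.
\end{cases}
\]
For $g\le3$, the margin when one rival holds back is at most $(1+k-\xi)B+O(A)$. For $g=1,2$ this gives
\[
\frac{U(x)-U^*}{AB}\le(\xi-k)(1-\xi)-\xi\,\ell(\xi)+o(1).
\]
On the first piece of $\ell$, $\xi<k$ for small $d$, because $\alpha/2=(1+k)/6<k$. On the second piece, $(\xi-k)(1-\xi)<\xi$. On the third piece, $\xi\ge0.7$ for small $d$, because $(1+\alpha)/2=(4+k)/6>0.703$. There the leading term equals
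\[
\xi(1-\xi)-k(1-\rho\xi)\le0.21-0.22\cdot0.96<0.
\]
So the leading term is negative, and bounded away from zero, on all three pieces. For $g=3$, using only $\ell\ge0$,
\begin{align*}
\frac{U(x)-U^*}{AB}&\le\xi\bigl[k(1-\rho)+\rho(1+k-\xi)\bigr]-k+o(1)\\
&=-(1-\xi)(k-\rho\xi)+o(1)<0.
\end{align*}

For $g=4$, the total when one rival holds back is $L+(\xi+\alpha-1)B+o(B)$. Since $1+k=3\alpha$, its margin is at most $(2\alpha-\xi)_+B+o(B)$. The margin is at most $o(B)$ if $\xi\ge1-\alpha+d$. Hence
\[
\frac{U(x)}{AB}\le\xi(1-\ell(\xi))+\frac{\xi(2\alpha-\xi)_+}{\alpha^2}\,\one\{\xi<1-\alpha+d\}+o(1).
\]
On the first piece, the leading term is at most $\alpha/2+3/4+Cd<1$. On the third piece, the indicator vanishes for small $d$ because $\alpha>1/3$, and the leading term is at most $1-d$. On the second piece, it is bounded away from $1$ unless $|\xi-\alpha|\le r$. On that interval, parts (ii) and (iv) of Lemma~\ref{lem:price} give $U''=-(2+o(1))w_1<0$, so the stationary point $a$ is the maximizer.

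\smallskip
\noindent\emph{Range 3: $|\xi-1|\le d$.} Write $x=b+t$, so that $|t|\le2dB$. With $E=a+(N-1)b$, put
\[
G_0(t)=p(T+\tau+t)-p(T+\tau),\qquad G_1(t)=p(E+t)-p(E).
\]
For small $d$, the totals with $j\ge2$ stay in $[0,(1-c)L]$. Since $0<D(b)\le CA$,
\begin{equation}\label{eq:range3}
\frac{U(b+t)-U(b)}{b+t}\le-w_0G_0(t)-w_1G_1(t)+\frac{C|t|}A .
\end{equation}
For $g\le3$, \eqref{eq:edge} and Lemma~\ref{lem:price}(iii) give $G_1(t)\ge-|t|-o(A)$. For $g=4$, parts (iv) and (v) give $G_1(t)\ge-2$. In both cases $-w_1G_1(t)\le C|t|/A+o(1)$.

If $|t|\ge\frac32L^{1/4}$, Lemma~\ref{lem:price}(v) gives $G_0(t)\ge A/5$, while $C|t|/A\le2CdA$. So \eqref{eq:range3} is negative for small $d$. Next, $\hat p(\tau_g^*)<\Delta^*$ by Lemma~\ref{lem:limit}(ii). By Lemma~\ref{lem:price}(vi), there is therefore a constant $t_0$ such that $G_0(t)\ge c$ for $t_0\le|t|\le\frac32L^{1/4}$. On this set $|t|/A=o(1)$, so \eqref{eq:range3} is again negative.

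It remains to treat $|t|\le t_0$. For $g=4$, $U'(b+t)/B\to-\hat p'(3+t)$ in $C^1$. The limit changes sign only at $t=0$, where its slope is negative. Since $U'(b)=0$, the maximizer is $b$. For $g\le3$, parts (ii) and (vi) of Lemma~\ref{lem:price} give
\[
U'(b+t)/B=-\hat p'(\tau_g^*+t)-(1+o(1))\,k\sigma_g^*\,e^{\zeta t-t^2/2}+o(1).
\]
The first term is continuous, is positive for $t\le0$, and equals $k\sigma_g^*$ at $t=0$. Since $\zeta\to\infty$, the derivative is positive on $[-t_0,-1/\zeta]$ and negative on $[1/\zeta,t_0]$. For $|t|\le1/\zeta$, we have $U''(b+t)/B\le C-c\,\zeta<0$. The maximizer is again $b$.

\smallskip
\noindent\emph{Range 4: $\xi\ge1+d$.} If no rival holds back, the margin is at most $2$ by Lemma~\ref{lem:price}(v). If one does, the total exceeds $L+dB/2$, and the margin is at most $A+3$ by Lemma~\ref{lem:price}(iii). By \eqref{eq:w}, $D(x)\le C$. Hence $U(x)\le CL<U^*$.

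Both $a$ and $b$ are therefore global maximizers.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Take the equilibrium of Proposition~\ref{prop:verify}. Part (i) holds with $\nu=(1-\eta)/\sqrt\kappa$. By Lemma~\ref{lem:price}, $p'(T+1)\to\hat p'(1)=-k<0$ and $p'(0)\to1$, which gives (ii). At ordinary values, $|x_i-v/(N+1)|\le L^{-20}$. The other values have probability $O(\omega)$. Orders at mixing values are $O(L)$, so Proposition~\ref{prop:fixed}(iv) gives $\E|x_i|^{2q}=O(L^{2q})$. By Cauchy--Schwarz,
\[
\E|x_i-v/(N+1)|^q\le L^{-20q}+O(L^q\omega^{1/2})\to0. \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proofs of Corollaries~\ref{cor:iff} and~\ref{cor:pure}}]
For $N\ge2$, Corollary~\ref{cor:iff} follows from Theorem~\ref{thm:main}(i). For $N=1$, I use Theorem 1.1 of \citet{MonteiroTourky2026}: if a Borel function of $v$ maximizes the insider's expected profit at every $v$ against its own Bayes price, then it is the linear strategy. In any equilibrium with $N=1$, every optimal order is a subgradient of the finite convex function $v\mapsto\max_xx(v-p(x))$. Any selection of optimal orders is thus nondecreasing, hence Borel, and it coincides with the equilibrium strategy outside a countable set. It has the same Bayes price, so it is linear.

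For Corollary~\ref{cor:pure}, take an equilibrium from Theorem~\ref{thm:main}. At a mixing value, let insider $i$ submit the small order if $\Phi(\varepsilon_i)\le s$ and the large order otherwise. The joint law of $(v,Y)$ is unchanged. So is the law of the rivals' orders given the information of insider $i$. Both equilibrium conditions therefore continue to hold.
\end{proof}

\end{document}
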